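\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\title{Exact simulation of diffusion bridges:\\ the optimal dependence on the horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A diffusion can be simulated exactly at a cost which is linear in the horizon $T$. For its bridges, a polynomial bound was obtained only recently and the optimal order was unknown. We determine it for Brownian motion in $\R^d$ with a time-dependent drift which is bounded together with its derivatives up to order $k\ge0$. Up to logarithmic factors, the optimal expected number of drift evaluations is $T^\theta$, where $\theta=d+1+\frac{d+1}{2k+d+1}$. The upper bound is attained by a rejection algorithm based on Girsanov's transformation and on a Poisson point process shared by all candidate paths. Its total work is $T^{d+2}$, again up to logarithms, which is optimal for $k=0$. The lower bound holds even for approximate sampling of the midpoint. In particular, no general bridge sampler has linear cost.
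\end{abstract}

\section*{Introduction}
Diffusion bridges are the missing data in likelihood inference for discretely observed diffusions \cite{RS,BPRF}. They also describe how a system moves between two states when this transition is rare. In both settings the endpoints may be far apart in time, and one would like to know what a sample then costs.

To formulate the question, consider the equation
\begin{equation}\tag{1}\label{sde}
\dint X_t=b(t,X_t)\,\dint t+\dint B_t,\qquad X_0=0\in\R^d,
\end{equation}
where $B$ is a standard Brownian motion. The bridge is the law of $X$ given $X_T=0$. The drift is bounded with its derivatives up to order $k$, and an algorithm learns about it by evaluating it at points of its choice.

A first family of methods corrects an approximate bridge by importance weights or Metropolis steps. It includes the guided proposals of \cite{DH,SMZ} and the construction of Bladt \& S{\o}rensen \cite{BS}, whose cost is linear in $T$ for ergodic one-dimensional diffusions. These methods do not return independent exact samples.

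Exact methods start with Beskos \& Roberts \cite{BR} and the bridge sampler of \cite{BPRF}. They treat gradient drifts, and the acceptance probability for a bridge typically decays exponentially in $T$. Blanchet \& Zhang \cite{BZ} reached general multivariate diffusions, with infinite expected cost. The closest work to ours is that of Blanchet, Jin \& Liu \cite{BJL}, who treat uniformly elliptic diffusions with $k\ge1$. Without conditioning, they prove that the optimal cost is linear in $T$. For bridges, they obtain a cost polynomial in $T$, by sampling a path in a graph with order $T^4$ layers of at least order $T^{7d}$ cells each. Their optimality result for bridges concerns the number of observations at a fixed horizon, and leaves the optimal dependence on $T$ open.

This paper determines that dependence for equation \eqref{sde}. Set
\begin{equation}\tag{2}\label{theta}
\theta=d+1+\frac{d+1}{2k+d+1}.
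\end{equation}
We construct an exact sampler which uses, in expectation, $T^\theta(\log T)^{O(1)}$ drift evaluations and $T^{d+2}(\log T)^{O(1)}$ operations (Theorem \ref{thm:upper}). We then prove that every sampler, even an approximate one, needs at least order $T^\theta(\log T)^{-d-2}$ evaluations (Theorem \ref{thm:lower}). The lower bound applies a fortiori to the classes of \cite{BJL}. The upper bound is proved for additive noise only.

The method builds on two earlier ideas.
\begin{itemize}
\item Herrmann \& Zucca \cite{HZ}, following \cite{BR}, simulate first-passage times by rejection from the Brownian law. Girsanov's transformation gives the weight of a proposal, and a Poisson point process decides on acceptance without that weight being computed. They reduce the cost by splitting the path into pieces and by subtracting a known lower bound from the function to be tested. We use all these ingredients. For a bridge, however, the pieces cannot be accepted one at a time, since the law of each depends on the whole future. We therefore reverse the order: the Poisson process is generated first, throughout space and time, and the path is then chosen among its points.
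\item Ensemble rejection sampling, due to Deligiannidis, Doucet \& Rubenthaler \cite{DDR}, selects a path in a random ensemble and accepts it using a ratio of two partition functions; see also \cite{LDL}. We use a test of this kind. In our version the weights are unknown, and exactness comes from the Mecke formula for Poisson processes.
\end{itemize}

Section \ref{sec:alg} describes the algorithm and proves that it is exact. Section \ref{sec:eff} bounds its cost. Section \ref{sec:lower} contains the lower bound, and Section \ref{sec:ex} gives examples of exponents and the questions which remain.

\section{Rejection sampling method for diffusion bridges}\label{sec:alg}
We fix $d\ge1$, an integer $k\ge0$ and $M>0$.
\begin{assumption}\label{ass}
The components of $b:[0,T]\times\R^d\to\R^d$ have continuous partial derivatives in $(t,x)$ up to total order $k$. These derivatives, order zero included, are bounded by $M$.
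\end{assumption}
The cost model is that of \cite{BJL}. An algorithm knows $d,k,M,T$, and a \emph{query} is an evaluation of $b$ at one point. The \emph{work} counts queries, memory accesses, real arithmetic, comparisons, square roots, exponentials, logarithms, and uniform and Gaussian draws. A \emph{coin} is a $\{0,1\}$-valued random variable.

Positive constants $c,C$ depend only on $d,k,M$ and may change from line to line; numbered constants are fixed. We write $\widetilde O(\cdot)$ for a bound up to a factor $C(\log T)^C$. In Sections \ref{sec:alg} and \ref{sec:eff}, $T$ is an integer larger than such a constant, and the goal is to sample $(X_1,\dots,X_{T-1})$ given $X_T=0$. Endpoints at distance $O(T)$ from each other reduce to this case by subtracting a straight line, which only changes $M$.

Let
\[
h=\lceil\log T\rceil^{-6},\quad n=T/h,\quad K=\log n,\quad \delta=\lceil T^{1/(2k+d+1)}\rceil^{-1},\quad \rho=\delta^k .
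\]
We first replace $b$ by an approximation $\bar b$. If $k=0$, put $\bar b=0$. If $k\ge1$, cover $[0,T]\times[-2n\sqrt h,2n\sqrt h]^d$ by grid cubes of side $\delta$. On each cube, let $\bar b$ be the tensor-product Lagrange interpolant of $b$ of degree $k-1$, and put $\bar b=b$ elsewhere. Then $\|b-\bar b\|_\infty\le C\rho$, and the construction takes $\widetilde O(T^{d+1}\delta^{-d-1})=\widetilde O(T^\theta)$ queries and operations.

Next we replace $X_t$ by $X_{ht}/\sqrt h$. The horizon becomes $n$ and the rescaled drifts, still denoted by $b$ and $\bar b$, satisfy
\begin{equation}\label{small}
\|b\|_\infty\le\beta,\quad \|\bar b\|_\infty\le\beta,\quad \|b-\bar b\|_\infty\le\beta\rho,\qquad\text{with }\beta=C\sqrt h\asymp K^{-3}.
\end{equation}
Let $p_i(x,y)$ be the transition density from time $i-1$ to time $i$. It suffices to sample $\mathbf x=(x_1,\dots,x_{n-1})$ with density proportional to
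\[
F(\mathbf x)=\prod_{i=1}^np_i(x_{i-1},x_i),\qquad x_0=x_n=0 .
\]
We write $g_t$ for the centred Gaussian density with covariance $t\,\mathrm{Id}$, and $g=g_1$.

\subsection{Girsanov's transformation}
The ratio $p_i(x,y)/g(y-x)$ is the conditional expectation of Girsanov's density given the endpoints. We estimate it by a randomized parametrix series, as in \cite{BK,BJL}, with a proposal variance adapted to $|y-x|$.

\begin{prop}\label{prop:girs}
Fix $i,x,y$ and set $\lambda=1+|y-x|$. There is a random variable $\Phi(b)$, generated with bounded expected work, such that $\E\Phi(b)=p_i(x,y)/g(y-x)$ and
\begin{equation}\label{phi}
|\Phi(b)-1|\le C\beta\lambda\,e^{C\beta^2\lambda^2},\qquad |\Phi(b)-\Phi(\bar b)|\le C\beta\lambda\rho\quad\text{if }\beta\lambda\le c .
\end{equation}
Here $\Phi(\bar b)$ uses the same random draws and also obeys the first bound. Moreover, for $\Theta=e^{C_1\beta\lambda^2}$ with a suitable $C_1$,
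\begin{equation}\label{Theta}
|\Phi(b)|\le\Theta,\quad|\Phi(\bar b)|\le\Theta,\quad \Theta^{-1}\le p_i(x,y)/g(y-x)\le\Theta,
\end{equation}
and a coin of mean $p_i(x,y)/(g(y-x)\Theta)$ can be generated with expected work $O(\Theta^2)$.
\end{prop}
\begin{proof}
Iterating Duhamel's formula \cite{Por} gives $p_i(x,y)=g(y-x)+\sum_{j\ge1}\Pi_j$, where
\[
\Pi_j=\int g_{s_1}(z_1-x)\prod_{l=1}^j b(i-1+s_l,z_l)\cdot\frac{z_{l+1}-z_l}{s_{l+1}-s_l}\,g_{s_{l+1}-s_l}(z_{l+1}-z_l)\,\dint z\,\dint s .
\]
The integral is over $0<s_1<\dots<s_j<s_{j+1}=1$, and $z_{j+1}=y$. For $\sigma=1+\lambda^{-2}$ we have
\[
g_t\le Cg_{\sigma t},\qquad \frac{|z|}{t}\,g_t(z)\le \frac{C\lambda}{\sqrt t}\,g_{\sigma t}(z),\qquad g_\sigma(y-x)\le e^{1/2}g(y-x).
\]
Draw $(s_l)$ with the Dirichlet density $\pi^{-j/2}\Gamma(1+j/2)\prod_{l=1}^j(s_{l+1}-s_l)^{-1/2}$. Then draw $(z_l)$ at these times from the Brownian bridge from $x$ to $y$ with variance parameter $\sigma$. Let $Y_j(b)$ be the integrand of $\Pi_j$ divided by the joint density of these variables and by $g(y-x)$. It is linear in each of its $j$ drift values, and
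\[
|Y_j(b)|\le \frac{(C\lambda)^j}{\Gamma(1+j/2)}\prod_{l=1}^j|b(i-1+s_l,z_l)| .
\]
Set $\Phi(b)=1+2^JY_J(b)$, where $\mathbb P(J=j)=2^{-j}$ for $j\ge1$. Then \eqref{phi} follows from \eqref{small} and from the inequality $u^a\le e^u\,\Gamma(1+a)$. The upper bounds in \eqref{Theta} follow from \eqref{phi}.

For the lower bound, apply Jensen's inequality to Girsanov's density:
\[
\log\frac{p_i(x,y)}{g(y-x)}\ge\E\Big[\int_0^1b\cdot\dint B_s-\frac12\int_0^1|b|^2\,\dint s\ \Big|\ B_0=x,\ B_1=y\Big]\ge-C\beta\lambda .
\]
Indeed, the Brownian bridge has drift $(y-B_s)/(1-s)$, whose modulus has expected integral at most $C\lambda$. This proves the bound for almost every $y$, hence for all $y$ by continuity.

Finally, $\Phi(b)$ yields a coin of mean $r=(1-\E\Phi(b)/\Theta)/2$, and $2r\le1-\Theta^{-2}$. Huber's linear Bernoulli factory \cite{Hub} turns coins of mean $r$ into a coin of mean $2r$, using $O(1/\epsilon)$ coins on average, whenever $2r\le1-\epsilon$ for a known $\epsilon$. The complement of that coin has the required mean.
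\end{proof}

We now separate a known part of $p_i$ from two unknown remainders. Partition $\R^d$ into cubes of side $\beta$ centred on $\beta\mathbb Z^d$, and write $[x]$ for the centre of the cube containing $x$. For a step from $x$ to $y$, put $z=[y]-[x]$. Choose $C_2$ such that
\[
g(y-x)\,\Theta\le G(z):=g(z)\,e^{C_2\beta(1+|z|^2)} .
\]
The step is \emph{short} if $|z|\le K$, and \emph{long} otherwise. Since $\beta K^2\to0$, on a short step $g(y-x)\Phi(b)$ and $g(y-x)\Phi(\bar b)$ lie in $[0.99\,G(z),G(z)]$ and differ by at most $\rho G(z)/100$. For short steps we define $q(z)=0.9\,G(z)$ and
\begin{align*}
\xi^1_i(x,y)&=\E\big[g(y-x)\Phi(\bar b)-(0.9+\rho/100)\,G(z)\big],\\
\xi^2_i(x,y)&=\E\big[g(y-x)(\Phi(b)-\Phi(\bar b))+\rho\,G(z)/100\big].
\end{align*}
The variables under these expectations lie in $[0,q/8]$ and $[0,\rho q/8]$ respectively. We therefore have coins of means
\begin{equation}\label{coins}
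8\xi^1_i/q\qquad\text{and}\qquad 8\xi^2_i/(\rho q),
\end{equation}
each at the cost of $O(1)$ evaluations on average. The first one evaluates only $\bar b$.

For long steps we put $q=G$ and $\xi^1_i=\xi^2_i=0$. In all cases let $p_i^+=q+\xi^1_i+\xi_i^2$. Thus $p_i^+=p_i$ on short steps and $p_i^+\ge p_i$ on long steps. For $\varepsilon=C_3\beta$ with a suitable $C_3$, both $p_i^+(x,y)$ and $g(y-x)\Theta$ lie between
\begin{equation}\label{quasi}
g(y-x)\,e^{-\varepsilon(1+|y-x|^2)}\qquad\text{and}\qquad g(y-x)\,e^{\varepsilon(1+|y-x|^2)} .
\end{equation}

\subsection{Poisson rejection on a weighted graph}
The rejection step is best described abstractly. Consider a finite directed acyclic graph with known positive edge weights, a source and a sink, and at least one path from the source to the sink. The weight of a path is the product of its edge weights.

Let $\nu$ be a measure on a space of \emph{marks}. Each mark $\omega$ joins a vertex to a different vertex and carries two known numbers:
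\begin{itemize}
\item $m(\omega)>0$, which is at most the total weight of the paths of the graph from the first vertex to the second;
\item a size $s(\omega)\in(0,1/2]$.
\end{itemize}
We assume that $\nu/(sm)$ is a finite measure. A \emph{route} is a sequence of edges and marks leading from the source to the sink. Let $\mu$ be the measure on routes obtained by multiplying the weights of the edges and one factor $\nu(\dint\omega)$ for each mark. Its total mass is denoted by $|\mu|$.

\begin{framed}
\noindent\textsc{Algorithm (A0).}\\[3pt]
\textbf{Step 1:} Generate a Poisson point process $\mathcal N$ of marks with intensity $\nu/(sm)$. Add each of its points to the graph as an edge of weight $sm/(1-s)$.\\[3pt]
\textbf{Step 2:} Compute the total weight $Z(\mathcal N)$ of the paths from the source to the sink. Draw such a path $\gamma$ with probability proportional to its weight.\\[3pt]
\textbf{Step 3:} Remove from $\mathcal N$ the marks used by $\gamma$, and compute $Z(\mathcal N\setminus\gamma)$. Accept with probability
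\[
\frac{Z(\mathcal N)}{Z(\mathcal N\setminus\gamma)}\prod_{\omega\in\gamma}(1-s(\omega)).
\]
In case of rejection, return to Step 1.\\[3pt]
\textbf{Outcome:} the accepted route $\gamma$.
\end{framed}

\begin{thm}\label{thm:A0}
The number in Step 3 belongs to $[0,1]$, and the outcome has law $\mu/|\mu|$. The expected number of iterations is at most
\begin{equation}\label{iter}
\frac1{|\mu|}\int\prod_{\omega\in\gamma}(1-s(\omega))^{-1}\,\mu(\dint\gamma).
\end{equation}
\end{thm}
\begin{proof}
Add a mark $\omega$ to any configuration. In a path which uses $\omega$, replace $\omega$ by each of the paths of the original graph between its endpoints. Since the graph is acyclic, this produces distinct paths avoiding $\omega$. Hence adding $\omega$ multiplies $Z$ by at most $1+s/(1-s)=(1-s)^{-1}$. Adding the marks of $\gamma$ one at a time proves the first claim.

Let $f$ be a bounded measurable function of the route, and let $w(\gamma)$ be the weight used in Step 2. In one iteration,
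\[
\E[f(\gamma);\ \text{acceptance}]=\E\sum_\gamma f(\gamma)\,\frac{w(\gamma)\prod_{\omega\in\gamma}(1-s(\omega))}{Z(\mathcal N\setminus\gamma)} .
\]
The multivariate Mecke formula \cite[Chapter 4]{LP} replaces a sum over distinct points of $\mathcal N$ by an integral against the intensity, and replaces the remaining configuration by an independent copy of $\mathcal N$. Each mark contributes $\frac{sm}{1-s}\,(1-s)\,\frac{\nu}{sm}=\nu$. Therefore
\[
\E[f(\gamma);\ \text{acceptance}]=\E\big[Z(\mathcal N)^{-1}\big]\int f\,\dint\mu .
\]
This identifies the law of the outcome. By Jensen's inequality, the acceptance probability is at least $|\mu|/\E Z(\mathcal N)$. By the Mecke formula again, $\E Z(\mathcal N)$ is the integral in \eqref{iter}.
\end{proof}

\subsection{Description of the algorithm}
Let $\mathcal Q$ be the union of the cubes whose centre lies in $[-n,n]^d$. We call $\mathbf x$ \emph{inside} if all its points belong to $\mathcal Q$, and \emph{outside} otherwise. Put $F^+(\mathbf x)=\prod_ip_i^+(x_{i-1},x_i)$ and $\Delta_i=x_i-x_{i-1}$. By \eqref{quasi}, on the outside configurations both $F^+$ and $\prod_i(g\Theta)$ are bounded by
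\[
O(\mathbf x)=\prod_{i=1}^n\Big(g(\Delta_i)\,e^{\varepsilon(1+|\Delta_i|^2)}\Big)\ \sum_{i=1}^{n-1}\sum_{j=1}^d\big(e^{x_{i,j}}+e^{-x_{i,j}}\big)\,e^{1-n},
\]
where $x_{i,j}$ is the $j$-th coordinate of $x_i$. The function $O$ is an explicit mixture of shifted Gaussian bridges with step variance $(1-2\varepsilon)^{-1}\le2$. In each of them the increments have means of modulus at most $2$.

\emph{The graph.} For each $0<i<n$ and each centre $z$ in $\mathcal Q$, there are two vertices $(i,z)^-$ and $(i,z)^+$. The first is joined to the second by an edge of weight $\beta^d$. For $i=0$ and $i=n$ we keep only $z=0$, replace its cube by the point $0$ with unit mass, and give that edge weight $1$. Each $(i-1,z)^+$ is joined to each $(i,z')^-$ with weight $q(z'-z)$. The source is $(0,0)^-$ and the sink is $(n,0)^+$. An \emph{extra edge} of weight $\int O$ joins them directly.

\emph{The marks.} A mark consists of a time $i$, a length $1\le r\le n-i$, points $x_i,\dots,x_{i+r}$ of $\mathcal Q$ separated by short steps, and labels $a_1,\dots,a_r\in\{1,2\}$. It joins $(i,[x_i])^-$ to $(i+r,[x_{i+r}])^+$, and
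\[
\nu(\dint\omega)=\prod_{l=1}^r\xi_{i+l}^{a_l}(x_{i+l-1},x_{i+l})\ \dint x_i\cdots\dint x_{i+r},
\]
with the above convention at times $0$ and $n$. Let $m(\omega)$ be the total weight of the paths between the same two vertices which use only short steps. The mark is \emph{cheap} if all its labels equal $1$, and \emph{costly} otherwise. We choose
\[
s=\frac1{2n}\ \text{ for cheap marks},\qquad s=\frac1{2n\rho}\ \text{ for costly marks}.
\]
Both sizes are at most $1/2$, because $n\rho\ge1$.

\begin{framed}
\noindent\textsc{Algorithm (A1).}\\[3pt]
\textbf{Step 1:} Draw a route by Algorithm (A0).\\[3pt]
\textbf{Step 2:} If the route is not the extra edge, keep the points contained in its marks and draw every other $x_i$ uniformly in the cube visited at time $i$. Accept $\mathbf x$ with probability $\prod p_i/G$, the product being over the long steps.\\[3pt]
\textbf{Step 3:} If the route is the extra edge, draw $\mathbf x$ with density $O/\int O$. Reject it if it is inside. Otherwise accept it with probability $F(\mathbf x)/O(\mathbf x)$.\\[3pt]
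\textbf{Step 4:} In case of rejection, return to Step 1.\\[3pt]
\textbf{Outcome:} the accepted vector $\mathbf x$.
\end{framed}

The tests in Steps 2 and 3 are products of the coins of Proposition \ref{prop:girs} and of a known factor which is at most $1$. The generation of $\mathcal N$ is described in Section \ref{sec:cost}.

\begin{prop}\label{prop:exact}
The outcome of Algorithm (A1) has density $F/\int F$.
\end{prop}
\begin{proof}
Expand $F^+=\prod_i(q+\xi_i^1+\xi_i^2)$. Each term gives every step a label $0$, $1$ or $2$, where $0$ stands for the factor $q$. The maximal runs of nonzero labels are marks. Two marks are separated by at least one factor $q$, which is exactly what the two copies of each vertex enforce. A point which belongs to no mark enters the term only through its cube.

Consequently, the routes other than the extra edge, completed as in Step 2, give the measure $F^+1_{\rm inside}\,\dint\mathbf x$, and $|\mu|=\int F^+1_{\rm inside}+\int O$. By Theorem \ref{thm:A0}, Step 2 accepts the subdensity $F1_{\rm inside}/|\mu|$ and Step 3 accepts $F1_{\rm outside}/|\mu|$.
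\end{proof}

\section{Efficiency of the algorithm}\label{sec:eff}
\subsection{Number of iterations}
We first show that long steps are rare. This is not automatic, because the conditioning event may have exponentially small probability. We argue scale by scale; logarithmic bounds on the speed of action minimizers in bounded potentials appear in \cite{KKS}. Let $\mathbb P^+$ be the probability with density $F^+/\int F^+$ on $\R^{d(n-1)}$.

\begin{prop}\label{prop:speed}
For every $u\ge1$, $\ \mathbb P^+(\max_i|\Delta_i|>Cu)\le2dn\,e^{-u^2}$.
\end{prop}
\begin{proof}
Consider a block of $\ell\ge2$ consecutive steps, starting at time $a$, and condition on its two endpoints. Let $v=(x_{a+\ell}-x_a)/\ell$ be its velocity and write $x_{a+i}=x_a+iv+y_i$. Within the block,
\[
\sum|\Delta_i|^2=\ell|v|^2+\sum|y_i-y_{i-1}|^2 .
\]
Use the upper bound of \eqref{quasi} in the conditional density of $(y_i)$, and the lower bound in its normalizing constant. This density is then at most $e^{C\varepsilon\ell(1+|v|^2)}$ times that of a centred Gaussian bridge with step variance $(1-2\varepsilon)^{-1}\le 2$. Hence, except with probability $2de^{-u^2}$,
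\[
|y_{\lfloor\ell/2\rfloor}|\le C\big(\ell\sqrt\varepsilon\,(1+|v|)+u\sqrt\ell\big).
\]
Split the block at that point. Both parts have lengths in $[\ell/3,2\ell/3]$, so their velocities $v'$ satisfy
\[
1+|v'|\le(1+C\sqrt\varepsilon)(1+|v|)+Cu/\sqrt\ell .
\]
Start with the whole interval, for which $v=0$, and split until all blocks have length one. There are $n-1$ splits, in at most $\lceil\log_2n\rceil$ generations. Along each branch the sum of $\ell^{-1/2}$ is bounded, and $\sqrt\varepsilon\log n\to0$. A union bound gives the statement.
\end{proof}

\begin{prop}\label{prop:iter}
The expected number of iterations is at most $e^2$ in each call to Algorithm (A0), and at most $2$ in Algorithm (A1).
\end{prop}
\begin{proof}
Under $\mu/|\mu|$, on the routes other than the extra edge and given $\mathbf x$, the labels of the steps are independent. Each equals $2$ with probability at most $\rho$. A route has at most $n$ cheap marks, and it has no more costly marks than labels $2$. Since $(1-s)^{-1}\le1+2s$, the quantity \eqref{iter} is at most
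\[
\Big(1+\frac1n\Big)^n\Big(1+\rho\cdot\frac1{n\rho}\Big)^n\le e^2 .
\]

In a Gaussian bridge with step variance at most $2$, every coordinate has variance at most $n/2$. Thus, for large $n$,
\[
\int O\le 2dn\,e^{C\varepsilon n+n/4+1-n}\le e^{-n/2},\qquad \int F^+\ge e^{-C\varepsilon n}g_n(0)\ge e^{-n/4}.
\]
Since $F^+1_{\rm outside}\le O$, we obtain
\begin{equation}\label{mass}
\int F^+\le|\mu|\le(1+e^{-n/4})\int F^+,\qquad \mathbb P^+(\text{outside})\le e^{-n/4}.
\end{equation}
A long step has $|\Delta_i|>K/2$. By Proposition \ref{prop:speed}, such a step occurs with $\mathbb P^+$-probability at most $2dne^{-cK^2}$. An inside configuration without long steps is always accepted in Step 2, so the acceptance probability of (A1) tends to $1$.
\end{proof}

\subsection{Number of queries and total work}\label{sec:cost}
\begin{thm}\label{thm:upper}
Under Assumption \ref{ass}, Algorithm (A1) samples $(X_1,\dots,X_{T-1})$ given $X_T=0$ exactly. Its expected number of queries is $\widetilde O(T^\theta)$, with $\theta$ defined by \eqref{theta}, and its expected work is $\widetilde O(T^{d+2})$.
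\end{thm}
\begin{proof}
Exactness is Proposition \ref{prop:exact}. By Proposition \ref{prop:iter} and Wald's identity, it suffices to bound the expected cost of one iteration of each algorithm. The graph has $\widetilde O(n^{d+1})$ vertices.

\emph{Step 1: the Poisson process.} Fix a starting vertex $(i,z)^-$, a length $r$, a final centre $z'$ and a sequence of labels, $j$ of which equal $2$. Provided that $m>0$,
\[
\frac1m\prod_{l=1}^rq([x_{i+l}]-[x_{i+l-1}])\ \dint x_i\cdots\dint x_{i+r}
\]
is a probability measure on the corresponding marks. We compute $m$ and sample from this measure by dynamic programming over the cubes within distance $rK$ of $z$. This takes $O((rK)^C)$ operations.

Generate a Poisson number of such candidates, with mean $8^{-r}\rho^j/s$. Keep a candidate if the $r$ coins \eqref{coins} prescribed by its labels all equal $1$. By thinning, the retained points have intensity $\nu/(sm)$.

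For each $r$ there are at most $(3rK/\beta)^d$ centres $z'$ to consider. Summing over the labels, the mean number of candidates for given $(i,z,r,z')$ is
\[
2n\,8^{-r}\ \text{ (cheap)},\qquad 2n\rho\,8^{-r}\big((1+\rho)^r-1\big)\le2n\rho^2\,4^{-r}\ \text{ (costly)}.
\]
For each starting vertex and each of the two types, we draw the total number of candidates first, and then $r$, $z'$ and the labels of each candidate. Those with $m=0$ or $i+r>n$ are discarded. The expected work is therefore $\widetilde O(n)$ per vertex.

The costly candidates make $\widetilde O(n\rho^2)$ queries per vertex on average. The cheap ones evaluate only $\bar b$. This requires a query only if an auxiliary point of Proposition \ref{prop:girs} falls outside $[-2n,2n]^d$, which has probability at most $Ce^{-cn^2}$ per point. Since $T\rho^2\asymp\delta^{-d-1}$, the expected number of queries in this step is
\[
\widetilde O(n^{d+1}\cdot n\rho^2)=\widetilde O(T^{d+1}\delta^{-d-1})=\widetilde O(T^\theta).
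\]

\emph{Step 2: the partition functions.} We compute $Z(\mathcal N)$ and $Z(\mathcal N\setminus\gamma)$ by backward recursion, in which each mark is used once. The other edges amount to a convolution with $q=G-0.1\,G\,1_{\{|z|\le K\}}$. The function $G$ is a product of functions of one coordinate. Its convolution thus consists of $d$ one-dimensional convolutions, at a cost $\widetilde O(n)$ per vertex. The second term costs $\widetilde O(1)$ per vertex. The path $\gamma$ is then drawn forwards from the stored values. The expected work is $\widetilde O(n^{d+2})$, and no query is made.

\emph{Step 3: the final tests.} The coins in Step 2 of (A1) have conditional expected cost at most
\[
Cn\exp\big(C\beta\max_i|\Delta_i|^2\big)\,1_{\{\max_i|\Delta_i|>K/2\}} .
\]
Its mean is bounded, by Proposition \ref{prop:speed} and \eqref{mass}. In Step 3 of (A1), the increments are mixtures of Gaussian variables with bounded means and variances. Hence $\Theta^2$ has bounded mean, and the expected cost of the test is $O(n)$.

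Adding the construction of $\bar b$ completes the proof.
\end{proof}

\section{A lower bound for all algorithms}\label{sec:lower}
We return to the original scale of \eqref{sde}. In this section $T$ is any large real number, and the algorithms may be randomized and adaptive.

\begin{thm}\label{thm:lower}
Suppose that, for every drift satisfying Assumption \ref{ass}, the output of an algorithm is within total variation distance $1/2$ of the law of $X_{T/2}$ given $X_T=0$. Then, for one of these drifts, its expected number of queries is at least
\[
c\,T^\theta(\log T)^{-d-2}.
\]
\end{thm}

The idea is to create about $T^d$ wells which attract the bridge almost equally, and to hide a slight advantage in one of them. The advantage is carried by many small bumps with random signs, as in Bakhvalov's lower bound for integration \cite{Bak}. A sample of the bridge reveals the favoured well, and the algorithm must therefore have found it.

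The scaling $b\mapsto\lambda b(\lambda^2t,\lambda x)$ with $\lambda\le1$ multiplies the bound in Assumption \ref{ass} by at most $\lambda$. It thus suffices to prove the theorem for one value $M=M(d,k)$.

We use drifts $b=(-1+a(t,x))\,e_1$, where $a$ is smooth and compactly supported. Girsanov's transformation removes the constant part. Precisely, the transition density is $e^{x_1-y_1-(t-s)/2}\,\tilde p(s,x;t,y)$, where $\tilde p$ is the fundamental solution of $\partial_t+\mathcal L$ and
\[
\mathcal L=\tfrac12\Delta+aD,\qquad D=1+\partial_1 .
\]
Here $x_1$ and $y_1$ are first coordinates. Put $t_1=T/2$, $t_2=3T/4$ and $u(t,x)=\tilde p(t,x;T,0)$. The density of the midpoint of the bridge is proportional to $\tilde p(0,0;t_1,x)\,u(t_1,x)$.

\subsection{A single well}
Take a smooth, nonzero, compactly supported $\zeta\ge0$ and $\kappa>0$, and let $\varphi=(\kappa-\frac12\Delta)^{-1}\zeta$. This function is positive, $\log\varphi$ has bounded first and second derivatives, and $\varphi(x)\le Ce^{-2c_0|x|}$ for some $c_0>0$. After a dilation we may assume that $|\nabla\varphi|\le\varphi/2$. Set
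\[
v=D\varphi/\varphi\in[1/2,3/2],\qquad a_0=\zeta/D\varphi\ge0 .
\]
Then $\frac12\Delta\varphi+a_0D\varphi=\kappa\varphi$. Let $\mathcal B$ be a closed ball centred at $0$ which contains the support of $\zeta$.

Consider the diffusion with generator $A=\frac12\Delta+(\nabla\log\varphi+a_0e_1)\cdot\nabla$, and its transition density $P_s$. The function $W=\varphi^{-1/2}$ satisfies $AW\le-\kappa W/2$ outside $\mathcal B$. By the Foster--Lyapunov criterion \cite{DMT}, there is a continuous positive invariant density $\varpi$, and
\[
|P_sf(x)-\varpi(f)|\le Ce^{-cs}W(x)\sup(|f|/W).
\]
As the drift is bounded, we also have the parametrix bounds $P_s+\sqrt s\,|\nabla_xP_s|\le Cg_{2s}(x-y)$ for $s\le2$ \cite{Fri}. For $s\ge2$, write $P_s=P_1P_{s-2}P_1$ and use that $\log W$ is Lipschitz. It follows that $R_s(x,y)=P_s(x,y)-\varpi(y)$ satisfies
\begin{equation}\label{kernel}
|R_s|+|\nabla_xR_s|\le Ce^{-cs}\big(W(x)+s^{-1/2}g_{2s}(x-y)\big),\qquad s>0,\ y\in\mathcal B .
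\end{equation}

Let $\psi$ be a smooth function on $[t_1,t_2]\times\R^d$ which vanishes for $x\notin\mathcal B$. Let $U$ be the bounded solution of
\[
\partial_tU+AU+\psi\,(vU+\partial_1U)=0,\qquad U(t_2,\cdot)=1 .
\]
It is positive by the Feynman--Kac formula. The function $e^{\kappa(t_2-t)}\varphi U$ solves the backward equation for $\frac12\Delta+(a_0+\psi)D$. We put $\Lambda_\psi(t)=\log\varpi(U(t,\cdot))$, and write $\|\cdot\|_1$ for the norm of $L^1([t_1,t_2]\times\mathcal B)$.

\begin{prop}\label{prop:well}
There is $\rho_0\in(0,\kappa/8]$, independent of $T$, such that the following holds if $|\psi|\le\rho_0$ and $|\tilde\psi|\le\rho_0$.
\begin{enumerate}
\item We have $|\Lambda_\psi'|\le2\rho_0$ and $U+|\nabla U|\le Ce^{\Lambda_\psi}W$. On $\mathcal B$, $U\ge e^{\Lambda_\psi}/2$.
\item We have $|\Lambda_\psi(t)-\Lambda_{\tilde\psi}(t)|\le C\|\psi-\tilde\psi\|_1$ for all $t$. If $\psi\ge\tilde\psi$, then $\Lambda_\psi(t_1)-\Lambda_{\tilde\psi}(t_1)\ge c\|\psi-\tilde\psi\|_1$.
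\end{enumerate}
\end{prop}
\begin{proof}
Write $\Lambda=\Lambda_\psi$, $r=e^{-\Lambda}(vU+\partial_1U)$ and $f=\psi r$. Duhamel's formula reads $U(t)=1+\int_t^{t_2}e^{\Lambda(s)}P_{s-t}f(s)\,\dint s$. Integrate it against $\varpi$ and subtract the result, to obtain
\begin{equation}\label{volterra}
\Lambda(t)=\int_t^{t_2}\varpi(f(s))\,\dint s,\qquad e^{-\Lambda(t)}U(t)=1+\int_t^{t_2}e^{\Lambda(s)-\Lambda(t)}R_{s-t}f(s)\,\dint s .
\end{equation}
As long as $|r|\le2$ on $[t,t_2]\times\mathcal B$, we have $|f|\le2\rho_0$ and $|\Lambda'|\le2\rho_0$. For small $\rho_0$, \eqref{kernel} then gives
\[
|e^{-\Lambda}U-1|+e^{-\Lambda}|\nabla U|\le C\rho_0W .
\]
In particular $|r-v|\le C\rho_0<1/4$ on $\mathcal B$. Since $r(t_2)=v$, continuity extends these bounds to all of $[t_1,t_2]$. This proves the first item.

Let $\tilde r,\tilde f$ correspond to $\tilde\psi$, and let $\phi(s)$ be the $L^1(\mathcal B)$ norm of $f(s)-\tilde f(s)$. By \eqref{volterra}, the two factors $e^{\Lambda(s)-\Lambda(t)}$ differ by at most $Ce^{2\rho_0(s-t)}\int_t^s\phi$. Apply $v+\partial_1$ to the second identity in \eqref{volterra}, and integrate \eqref{kernel} over $x\in\mathcal B$. We find
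\[
\|r(t)-\tilde r(t)\|_{L^1(\mathcal B)}\le C\int_t^{t_2}\big(1+(s-t)^{-1/2}\big)e^{-c(s-t)}\Big(\phi(s)+\int_t^s\phi\Big)\dint s .
\]
Integration in $t$ yields $\|r-\tilde r\|_1\le C\|f-\tilde f\|_1$. Now $f-\tilde f=(\psi-\tilde\psi)r+\tilde\psi(r-\tilde r)$. For small $\rho_0$, it follows that
\[
\|f-\tilde f-(\psi-\tilde\psi)v\|_1\le C\rho_0\|\psi-\tilde\psi\|_1 .
\]
The second item follows from the first identity in \eqref{volterra}, since $\varpi$ and $v$ are bounded above and away from zero on $\mathcal B$.
\end{proof}

\subsection{Many competing wells}
\begin{proof}[Proof of Theorem \ref{thm:lower}]
We choose a small constant $\alpha>0$, then a large constant $A_1$, then a large constant $A_2$. Put $w=A_2\log T$. From now on, $x_1,\dots,x_N$ denote the points of $w\mathbb Z^d$ with $|x_j|\le\alpha T$, so that $N\asymp(T/\log T)^d$.

\emph{Step 1: the random drift.} Let $\delta=T^{-1/(2k+d+1)}$. Fix a smooth nonzero function $0\le\chi\le1$ supported in the open unit cube of $\R^{d+1}$. For each cube $\delta(\iota+[0,1]^{d+1})$, $\iota\in\mathbb Z^{d+1}$, contained in $(t_1,t_2)\times\mathcal B$, set
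\[
\chi_\iota=\tfrac12\rho_0\,\delta^k\,\chi(\cdot/\delta-\iota).
\]
The number $N_0$ of these bumps satisfies
\begin{equation}\label{bumps}
N_0\asymp T\delta^{-d-1},\qquad N_0\|\chi_\iota\|_1^2\asymp T\delta^{2k+d+1}=1 .
\end{equation}
For $0\le\mu\le\mu_0:=\rho_0/(2\|a_0\|_\infty)$, let $\bar\Lambda(\mu,t)$ be the mean of $\Lambda_\psi(t)$ when $\psi=\mu a_0+\sum_\iota s_\iota\chi_\iota$ and the $s_\iota$ are independent fair signs. By Proposition \ref{prop:well}, the difference quotients of $\bar\Lambda(\cdot,t_1)$ lie in $[cT,CT]$. For small $\alpha$ we can therefore define $\mu_j$ by
\begin{equation}\label{calib}
\bar\Lambda(\mu_j,t_1)=\bar\Lambda(0,t_1)+3|x_j|^2/T .
\end{equation}
Then $|\mu_i-\mu_j|\le C\alpha|x_i-x_j|/T$, and so $|\bar\Lambda(\mu_i,t)-\bar\Lambda(\mu_j,t)|\le C\alpha|x_i-x_j|$ for every $t$.

Let $\eta(t)\in[0,1]$ be a smooth cutoff with derivatives bounded uniformly in $T$, equal to $1$ on $[t_1,t_2]$ and to $0$ outside $[t_1-1,t_2+1]$. We take
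\[
a(t,x)=\sum_{j=1}^N\Big(\eta(t)(1+\mu_j)\,a_0(x-x_j)+\sum_\iota s_{j,\iota}\,\chi_\iota(t,x-x_j)\Big).
\]
Every choice of signs gives a drift satisfying Assumption \ref{ass} with the same $M(d,k)$.

All signs are independent. They are fair, except in one well, denoted by $*$, where they have mean $\vartheta=A_1\log T/\sqrt{N_0}$. Let $U_j$ and $\Lambda_j$ correspond to $\psi_j=\mu_ja_0+\sum_\iota s_{j,\iota}\chi_\iota$, and define
\[
h_j(t)=g_{T/4}(x_j)\,e^{\kappa(t_2-t)+\Lambda_j(t)},\qquad \pi_j=g_{T/2}(x_j)\,h_j(t_1).
\]

\emph{Step 2: the weights of the wells.} Changing one sign changes $\Lambda_j(t)$ by at most $C\|\chi_\iota\|_1$. By \eqref{bumps}, McDiarmid's inequality \cite{McD} gives
\[
\mathbb P(|\Lambda_j(t)-\E\Lambda_j(t)|>r)\le2e^{-cr^2}.
\]
Take a union bound over $j$ and over a grid of times of mesh one, and use $|\Lambda_j'|\le2\rho_0$. With probability $1-o(1)$,
\begin{equation}\label{conc}
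|\Lambda_j(t)-\E\Lambda_j(t)|\le2\log T\qquad\text{for all $j$ and $t$}.
\end{equation}
We work on this event until the end of Step 3.

The biased signs can be obtained from fair signs by raising $\vartheta N_0/2$ of them on average. By Proposition \ref{prop:well} and \eqref{bumps},
\[
\E\Lambda_*(t_1)-\bar\Lambda(\mu_*,t_1)\ge cA_1\log T,\qquad|\E\Lambda_*(t)-\bar\Lambda(\mu_*,t)|\le CA_1\log T .
\]
The last term in \eqref{calib} exactly compensates $g_{T/2}(x_j)g_{T/4}(x_j)\propto e^{-3|x_j|^2/T}$. For large $A_1$ we obtain
\begin{equation}\label{dominant}
\pi_*\ge T^{d+1}\pi_j\quad(j\ne*),\qquad \pi_*\ge e^{cT}.
\end{equation}
Moreover, $|\log(h_j/h_i)|\le C\alpha|x_i-x_j|+C(1+A_1)\log T$. For small $\alpha$ and large $A_2$, it follows that
\begin{equation}\label{ratio}
h_j(t)\le h_i(t)\,e^{c_0|x_i-x_j|/2},\qquad Te^{-c_0w/2}\le1 .
\end{equation}

\emph{Step 3: the midpoint reveals the favoured well.} On $[t_2,t_2+1]$ we have $|aDg_{T-t}|\le Cg_{T-t}$. On $[t_1-1,t_1]$ we have $|ag_t-\partial_1(ag_t)|\le Cg_t$. The comparison principle for the backward and forward equations gives, uniformly in $x$,
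\begin{equation}\label{ends}
u(t_2,x)\asymp g_{T/4}(x),\qquad\tilde p(0,0;t_1,x)\asymp g_{T/2}(x).
\end{equation}
On $[t_1,t_2]$, define
\[
H_j(t,x)=g_{T/4}(x_j)\,e^{\kappa(t_2-t)}\,(\varphi U_j)(t,x-x_j),\qquad H=g_{T-t}+\sum_jH_j .
\]
By Proposition \ref{prop:well},
\begin{equation}\label{Hj}
H_j+|\nabla H_j|\le Ch_j\,e^{-c_0|x-x_j|},\qquad H_j\ge ch_j\ \text{ on }x_j+\mathcal B .
\end{equation}

We first bound $u$ from above. The function $(\partial_t+\mathcal L)H$ vanishes outside the balls $x_i+\mathcal B$. On such a ball it equals $aD(g_{T-t}+\sum_{j\ne i}H_j)$. By \eqref{ratio} and \eqref{Hj}, the sum contributes at most $Ce^{-c_0w/2}h_i$. For small $\alpha$, the Gaussian term contributes at most
\[
Cg_{T-t}(x_i)\le Cg_{T/4}(x_i)\,e^{8\alpha^2(t_2-t)}\le Ce^{-\kappa(t_2-t)/2}h_i(t).
\]
Therefore $(\partial_t+\mathcal L)H\le C(T^{-1}+e^{-\kappa(t_2-t)/2})H$. The coefficient has bounded integral over $[t_1,t_2]$, and $H(t_2,\cdot)\ge g_{T/4}$. By comparison,
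\begin{equation}\label{super}
u(t_1,\cdot)\le CH(t_1,\cdot).
\end{equation}

For a bound from below we work in the ball $|x-x_*|\le w/2$, which meets no other well. Set $\underline H=H_*-\tau h_*(t)$ with $\tau=Ce^{-c_0w/2}$, the constant being chosen so that $\underline H\le0$ on the boundary. On $x_*+\mathcal B$ we have $\underline H\ge ch_*$. Since $h_*'\le0$,
\[
(\partial_t+\mathcal L)\underline H=-\tau(h_*'+ah_*)\ge-C\tau\,1_{x_*+\mathcal B}\,\underline H .
\]
For small $\alpha$, the decay of $\varphi$ gives $\underline H(t_2,\cdot)\le Cg_{T/4}$ in this ball. The maximum principle and \eqref{ends} then yield $\underline H\le Ce^{C\tau(t_2-t)}u$. As $\tau T\le C$, we obtain $u(t_1,\cdot)\ge ch_*(t_1)$ on $x_*+\mathcal B$. Hence
\[
\int g_{T/2}(x)\,u(t_1,x)\,\dint x\ge c\,\pi_* .
\]

On the other hand, $g_{T/2}(x)\le g_{T/2}(x_j)e^{2\alpha|x-x_j|}$ for all $x$. Thus \eqref{Hj}, \eqref{super} and \eqref{dominant} give
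\[
\int_{|x-x_*|\ge w/2}g_{T/2}(x)\,u(t_1,x)\,\dint x\le C\Big(g_T(0)+\sum_{j\ne*}\pi_j+e^{-cw}\pi_*\Big)=o(\pi_*).
\]
In view of \eqref{ends}, the midpoint of the bridge satisfies $|X_{T/2}-x_*|<w/2$ with probability $1-o(1)$, uniformly in $*$.

\emph{Step 4: counting queries.} Suppose that the expected number of queries is at most $Q$ for every admissible drift. Stop the algorithm if it exceeds $10Q$ queries. Let $\mathbb P_j$ be the law of the stopped run when $*=j$, and let $\mathbb P_0$ be its law when all signs are fair.

Let $E_j$ be the event that the output is at distance less than $w/2$ from $x_j$. These events are disjoint. By Step 3 and Markov's inequality,
\[
\mathbb P_j(E_j)\ge\tfrac12-\tfrac1{10}-o(1)\ge\tfrac13 .
\]
The bumps have disjoint supports, so a query reveals at most one sign. Let $Q_j$ be the number of distinct signs revealed in well $j$. The chain rule for relative entropy gives $\mathrm{KL}(\mathbb P_0\,\|\,\mathbb P_j)\le\vartheta^2\,\E_0Q_j$. By Pinsker's inequality and concavity of the square root,
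\[
\frac13\le\frac1N\sum_j\mathbb P_j(E_j)\le\frac1N+\sqrt{\frac{5\vartheta^2Q}{N}} .
\]
Consequently $Q\ge cN/\vartheta^2\ge c\,(T/\log T)^d\,T\delta^{-d-1}(\log T)^{-2}$, which is the announced bound.
\end{proof}

\section{Examples and remaining questions}\label{sec:ex}
Theorems \ref{thm:upper} and \ref{thm:lower} show that, up to logarithmic factors, the optimal expected number of queries is $T^\theta$. The table lists some values of $\theta$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
&$k=0$&$k=1$&$k=2$&$k\to\infty$\\
\hline\hline
$d=1$&$3$&$5/2$&$7/3$&$2$\\
\hline
$d=2$&$4$&$18/5$&$24/7$&$3$\\
\hline
$d=3$&$5$&$14/3$&$9/2$&$4$\\
\hline
\end{tabular}
\end{center}
In this model, exactness costs at most logarithmic factors more queries than an error of $1/2$ in total variation. Conditioning, on the contrary, raises the exponent from $1$ to more than $d+1$, whatever the value of $k$. Access to derivatives of $b$ would not help, since a query would still reveal at most one sign in the proof of Theorem \ref{thm:lower}. Each coefficient class of \cite{BJL} contains a constant diffusion matrix, so the lower bound extends to these classes by a linear change of variables.

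Three questions are not answered here. For $k=0$ the total work is $T^{d+2}$ up to logarithms, but for $k\ge1$ we only place it between $T^\theta$ and $T^{d+2}$. For a state-dependent diffusion matrix we have no matching upper bound, because Proposition \ref{prop:speed} relies on \eqref{quasi}. Finally, the drifts of Section \ref{sec:lower} depend on time, and the exponent for time-homogeneous drifts may be smaller. We have made no attempt to optimize the logarithmic factors, and we report no numerical experiments.

\end{document}
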